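\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Contract}{\textsc{Contract}}

\title{The Look-Ahead Forest: A distributed data structure for minimum spanning trees in logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum spanning trees in hybrid networks. In each round, each of $n$ nodes can send one short message over each of its edges in a fixed weighted graph. It can also exchange a few short \emph{global} messages with nodes whose addresses it has learned. G\"otte, Hinnenthal, Scheideler and Werthmann showed that some spanning tree can be found in $O(\log n)$ rounds, and left the minimum spanning tree open.

We compute the minimum spanning tree of any graph in $O(\log n)$ rounds, with high probability, using $O(\log n)$ global messages per node per round. For graphs of arboricity $\alpha$ we achieve the same time deterministically, using $O(\alpha)$ global messages per node per round. The running time is optimal, even for cycles and even when global messages are unlimited.
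\end{abstract}

\section{Introduction}

Many networks offer two ways to communicate. Servers in a data center have fixed cables as well as reconfigurable links, and mobile devices have short-range radio as well as a cellular connection. The first mode is plentiful but tied to a given topology. The second reaches any known address but is scarce. Such networks are called \emph{hybrid}, and a little of the second mode goes a long way. With fixed links alone, a minimum spanning tree (MST) can take $\tilde\Omega(\sqrt n)$ rounds even when the diameter is logarithmic~\cite{PR}, whereas in a hybrid network polylogarithmic time is enough. In this paper we determine the optimal time.

To reduce degrees we use a construction from the Forgiving Graph of Hayes, Saia and Trehan~\cite{HST}, a data structure for self-healing networks. It replaces a deleted node by a binary \emph{Reconstruction Tree} of virtual vertices. Real nodes simulate these vertices, and each edge of the deleted node accounts for only a constant number of them. A node of any degree can thus be traded for a structure of degree three, without overloading anyone. We make this trade for every node before the computation begins. We then grow fragments of the MST, whose members simulate all the data that the fragment needs.

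The resulting data structure, the \emph{Look-Ahead Forest}, improves on the logarithmic-time spanning tree algorithm of G\"otte et al.~\cite{GHSW} in three ways. First, the tree it finds is minimum. They remark that this seems to need different techniques, and the question is recorded as open in~\cite{DMMP}. Second, it uses $O(\log n)$ global messages per node per round, where their spanning tree algorithm uses $O(\log^5 n)$. Third, on sparse graphs it is deterministic.

\medskip
\noindent{\bf Our Model:} We use the hybrid model of~\cite{GHSW}. Rounds are synchronous and messages have $O(\log n)$ bits. Each edge of the input graph carries one message per round in each direction. In addition, each node can send and receive $\gamma$ global messages per round, but it can address only nodes whose identifiers it has learned.

\medskip
\noindent{\bf Our Results:} The MST of any connected graph can be computed in $O(\log n)$ rounds with $\gamma=O(\log n)$, with high probability. If the graph has arboricity at most $\alpha$, it can be computed deterministically in $O(\log n)$ rounds with $\gamma=O(\alpha)$. For planar graphs, for example, a constant $\gamma$ suffices. If the maximum degree is $d$, the deterministic algorithm can run on global messages alone, with $\gamma=O(d)$. At least $\log n-1$ rounds are necessary for every $\gamma$. These statements are proved in Section~\ref{sec:results}. The bounds are asymptotic: we use an AKS-based sorting network, so the constants are large.

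\medskip
\noindent{\bf Related Work:} Fast construction of overlay networks was first studied by Angluin et al.~\cite{AACWY}. Gmyr et al.~\cite{GHSS} gave a deterministic $O(\log^2 n)$-round construction for graphs of polylogarithmic degree, and used it in hybrid networks. The general hybrid model is due to Augustine et al.~\cite{AHKSS}. G\"otte et al.~\cite{GHSW} obtained randomized $O(\log n)$-round algorithms for overlay construction, spanning trees and biconnected components. Polylogarithmic MST algorithms are known in the node-capacitated clique~\cite{NCC} and in a gossip model~\cite{DMMP}. The standard approaches to the MST in hybrid networks take $O(\log^2 n)$ rounds, since they pay $O(\log n)$ rounds for each phase of Bor\r{u}vka's algorithm or for each simulated PRAM step. A recent preprint of Hiraoka, Kitamura and Izumi~\cite{HKI} also treats spanning trees and MSTs in the hybrid model. We have not had access to its text and make no comparison with its bounds, beyond noting that our running time cannot be improved in the model used here.

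Our closest technical debt is to parallel algorithms. Truncating edge lists to control the growth of fragments goes back to Johnson and Metaxas~\cite{JM} and to Chong and Lam~\cite{CL}. Chong, Han and Lam~\cite{CHL} compute an MST in $O(\log n)$ time on an EREW PRAM. The overlapping threads, the halving schedule and the weight thresholds below are adapted from their algorithm, which also exploits the shrinking number of fragments to save processors. Their algorithm uses shared memory, which a hybrid network lacks. Our task is to carry out the scheme with learned addresses only, and with constant load per edge. We prove everything we need about it from scratch. To thin out dense graphs we use the spanner algorithm of Baswana and Sen~\cite{BS}. Feldmann et al.~\cite{FHS} have previously used edge orientations to distribute virtual nodes in hybrid networks.

\section{Hybrid Network Model}

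Let $G$ be a connected undirected graph on $n\ge2$ nodes, with edge weights of $O(\log n)$ bits. Ties are broken by identifiers, so the MST is unique. Figure~\ref{fig:model} gives the model. Logarithms are to base two. ``With high probability'' means with probability at least $1-n^{-\beta}$, for any constant $\beta$ fixed in advance.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
Each node has a unique identifier of $O(\log n)$ bits. It knows the identifiers of its neighbors, the weights of its edges, and a common bound $N$ with $n\le N\le n^{O(1)}$.

\smallskip
In each round, each node computes and then communicates in two modes.
\begin{itemize}
\item {\bf Local:} it may send one $O(\log n)$-bit message over each of its edges in $G$.
\item {\bf Global:} it may send $O(\log n)$-bit messages to nodes whose identifiers it knows. New identifiers are learned only by receiving them.
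\end{itemize}
At the end, each node must know which of its edges belong to the MST.

\smallskip\hrule\smallskip
{\bf Success metrics:}
\begin{enumerate}
\item {\bf Time.} The number of rounds.
\item {\bf Global capacity.} The largest number $\gamma$ of global messages sent by one node, or sent to one node, in one round.
\end{enumerate}
\end{minipage}}
\caption{The Hybrid Network Model.}
\label{fig:model}
\end{figure}

\section{The Look-Ahead Forest algorithm}

The algorithm has three parts. The first uses local messages to discard edges that cannot be in the MST. It assigns each remaining edge to one of its ends, its \emph{owner}, so that no node owns many edges. The second part replaces every node by a Reconstruction Tree simulated by the owners of its edges. This gives a virtual graph $H$ of maximum degree three.

The third part computes the MST $F^*$ of $H$. It builds spanning forests $F_0\subseteq F_1\subseteq\cdots$, where $F_0$ has no edges, such that for every \emph{level} $j$
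\begin{equation}\label{eq:grow}
F_j\subseteq F^*,\quad\text{and either $F_j=F^*$ or every tree of $F_j$ has at least $2^j$ vertices.}
\end{equation}
We identify a tree with its vertex set. To reach level $i$, it is enough to find the lightest edge leaving each tree of $F_{i-1}$ that has fewer than $2^i$ vertices.

We can afford only constant time per level, which is too little even to broadcast within a tree. The work for level $i$ therefore starts early, in a \emph{thread} of its own. A tree with fewer than $2^i$ vertices contains fewer than $2^{i-j}$ trees of $F_j$. So each tree of $F_j$ needs to remember only about $2^{i-j}$ edges, and lists of this length can be processed in time $O(i-j)$. Thread $i$ refreshes its lists whenever the distance $i-j$ halves. Each refresh runs while other threads produce the intervening levels.

Giving each thread a copy of the whole graph would multiply the load by $\log n$. Instead we group the levels into \emph{epochs} of geometrically increasing length. At the start of an epoch, each tree has enough vertices to simulate its lists for all the threads of that epoch.

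\section{Reconstruction Trees and Views}

\subsection{Reconstruction Trees}

A half-full tree, or \emph{haft}~\cite{HST}, is a rooted binary tree in which the left subtree of each internal vertex is complete and contains at least half of the leaves below that vertex. There is one haft for each number of leaves. Its internal vertices are called \emph{helpers}. We assign each helper to the last leaf of its left subtree, so distinct helpers are assigned to distinct leaves. This plays the role of the representative mechanism of~\cite{HST}.

Let $G_1$ be a connected spanning subgraph of $G$ in which every edge has an owner. For a node $v$, let $\RT(v)$ be the haft with one leaf for each edge of $G_1$ at $v$. The owner of an edge simulates this leaf and the helper assigned to it, if there is one. The graph $H$ consists of all the trees $\RT(v)$ together with, for each edge $uv$ of $G_1$, an edge between its leaves in $\RT(u)$ and $\RT(v)$.

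We order the edges of $H$ by putting the edges of Reconstruction Trees first, in the order of the names of their ends, followed by the edges of $G_1$ in order of weight. We encode this order by weights $w$ that are \emph{distinct even integers} of $O(\log n)$ bits.

\begin{lemma}\label{lem:rt}
Suppose that each node owns at most $k$ edges of $G_1$.
\begin{enumerate}
\item $H$ is connected, has maximum degree at most three, and has at most $M=2N^2$ vertices. Each node simulates at most $4k$ of them.
\item The MST of $H$ consists of the Reconstruction Trees and the edges of the MST of $G_1$.
\item In $O(1)$ local rounds, every vertex of $H$ can learn its neighbors and edge weights.
\end{enumerate}
\end{lemma}

\begin{proof}
Each edge of $G_1$ accounts for two leaves and at most two helpers. A leaf has degree at most two in $H$, and a helper at most three. Kruskal's algorithm on $H$ first takes all the Reconstruction Trees, and contracting them leaves $G_1$. This proves the first two parts.

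For the third, name each vertex by the owner of its edge, the other end of that edge, and two further bits. Node $v$ computes $\RT(v)$ by itself. For each of its edges that it does not own, it sends the owner the at most four names adjacent to the corresponding leaf and helper.
\end{proof}

From now on we treat the vertices of $H$ as processors. A \emph{step} is a round in which each vertex sends and receives $O(1)$ messages. Every name contains the identifier of the simulating node, so a step is one round of the real network with global capacity $O(k)$.

\subsection{Operations on Rings}

A \emph{ring} is a cyclic list of distinctly named members, each of which knows its predecessor and successor. Each vertex of $H$ will simulate $O(1)$ members at a time, so disjoint rings can work in parallel. A ring is \emph{ranked} if every member knows its position, the length of the ring, and the name of the first member. This name also serves as the name of the ring.

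\begin{lemma}\label{lem:rank}
Given $\Lambda\ge2$, in $O(\log\Lambda)$ steps every ring with at most $\Lambda$ members can be ranked, and the members of every other ring can learn that it is too long.
\end{lemma}

\begin{proof}
We use pointer doubling. Suppose that each member knows the members $2^q$ places ahead of and behind it. By introducing these two to each other, it extends this knowledge to distance $2^{q+1}$. Each member receives two messages, even when the distance exceeds the length of the ring.

Let $2^p$ be the least power of two that is at least $\Lambda$. By carrying minima along, each member learns the smallest name among the next $2^p$ members, and the least offset at which it occurs. A member that finds its own name, at an offset of at most $\Lambda$, is a \emph{head}. A ring has a head exactly when it has at most $\Lambda$ members. The head is then unique, and the offset is the length of the ring. A second pass tells each member whether there is a head at most $2^p-1$ places behind it and, if so, gives it the name of the head, the distance to it, and the length.
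\end{proof}

We need two published results.
\begin{itemize}
\item (Bene\v s~\cite{Benes}.) Any permutation, known in advance, of $2^p$ items on the $p$-dimensional hypercube can be routed in $2p-1$ steps, with each processor holding one item at a time.
\item (Leighton~\cite{Leighton}, based on~\cite{AKS}.) For every $m$ there is a bounded-degree network of $O(m)$ processors that sorts $m$ keys in $O(\log m)$ steps. In each step, a processor compares and moves $O(1)$ keys.
\end{itemize}

\begin{lemma}\label{lem:sort}
A ranked ring with $m\ge2$ members can do each of the following in $O(\log m)$ steps.
\begin{enumerate}
\item Given a bounded-degree graph on the positions that depends only on $m$, tell each member the names of its neighbors in that graph.
\item Given $O(1)$ records per member, sort them, and tell the holder of each record its rank and the records before and after it in cyclic order.
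\end{enumerate}
\end{lemma}

\begin{proof}
Let $2^p$ be the largest power of two that is at most $m$. After pointer doubling, the first $2^p$ members know their neighbors in a hypercube. Member $z$ of the hypercube also acts for member $2^p+z$, if there is one. The required graph thereby becomes a bounded-degree graph on the hypercube, which splits into $O(1)$ matchings. Each matching defines a permutation that depends only on $m$. All members can therefore compute the same Bene\v s schedule and route their names along it. This proves part~1.

For part~2, pad the records with dummies, and spread the processors of Leighton's network evenly over the hypercube. Use part~1 to set up the links of the network, the links to its inputs, and links between consecutive outputs. Then run the network. Consecutive outputs exchange their records, and the first and last true records are broadcast over the hypercube. Each record carries the name of its original holder, to whom the results are sent directly.
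\end{proof}

\subsection{Views}

A thread keeps a partial picture of the contracted graph.

\begin{description}
\item[View:] A view of level $j$ consists of disjoint vertex sets called \emph{pieces}, a set of edges called \emph{links}, and a \emph{stop} $\tau(Q)$ for each piece $Q$, which is an integer or $\infty$. Each piece induces a connected subgraph of $F_j$. Each link joins two different pieces, and no link belongs to $F_j$. Moreover:
\begin{description}
\item[(V1)] If an edge $g$ leaves $Q$ and $w(g)<\tau(Q)$, then the other end of $g$ lies in a piece $Q'$, and some link between $Q$ and $Q'$ is no heavier than $g$.
\item[(V2)] If $\tau(Q)$ is the weight of an edge $f$, then $f$ has one end in $Q$. Its other end lies either in no piece or in a piece $Q'$ with $\tau(Q')<w(f)$.
\end{description}
\end{description}

Pieces need not cover $H$, and a tree of $F_j$ may contain several pieces. The stop marks the weight at which the knowledge of a piece ends. The \emph{trivial view} has level $0$: its pieces are the single vertices, all edges are links, and all stops are $\infty$.

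Consider the smallest of $\tau(Q)$ and the weights of the links at $Q$. If this number is the weight of an edge, that edge is the \emph{candidate} of $Q$.

\begin{lemma}\label{lem:cand}
The candidate of a piece $Q$, if it has one, is the lightest edge leaving $Q$, and so belongs to $F^*$. Conversely, if the lightest edge $e$ leaving $Q$ has $w(e)\le\tau(Q)$, then $e$ is the candidate of $Q$.
\end{lemma}

\begin{proof}
The candidate leaves $Q$, either because it is a link or by (V2). A lighter edge leaving $Q$ would have weight below $\tau(Q)$, and (V1) would give a link lighter than the candidate. For the converse, no link at $Q$ is lighter than $e$. Either $w(e)=\tau(Q)$, or (V1) shows that $e$ is a link.
\end{proof}

A piece is stored as a ring of \emph{entries}: one for its stop and one for each of its links. The two entries of a link are \emph{twins}. Table~\ref{tab:entry} lists the fields. In the trivial view, each vertex simulates its own entries, of which there are at most four.

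\begin{table}[h]
\centering
\begin{tabular}{|l|p{4.6in}|}
\hline
\texttt{kind} & Link, stop, or retired.\\
\texttt{value} & The weight of the link, or the value of the stop.\\
\texttt{edge} & The two ends of the edge that has this weight, if there is one.\\
\texttt{twin} & The entry at the other end of the link. This field is kept if the entry later becomes a stop or retires.\\
\texttt{prev}, \texttt{next} & The neighbors of the entry in its ring.\\
\hline
\end{tabular}
\caption{The fields of an entry.}
\label{tab:entry}
\end{table}

\subsubsection{Contract}

The operation $\Contract(\Gamma,j',i)$ takes a view $\Gamma$ of level $j$, a new level $j'\ge j$, and a \emph{horizon} $i>j'$. It assumes that (\ref{eq:grow}) holds up to level $j'$, and that each link entry knows whether its edge is in $F_{j'}$. Let $\kappa$ be a known bound on the number of entries per piece, and put
\[
\Lambda=\kappa\,2^{i-j},\qquad K=2^{i-j'}.
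\]
To \emph{lower} a stop to $x$ is to replace it by the smaller of $x$ and its current value.
\begin{enumerate}
\item \emph{Merge.} Split the pieces into maximal \emph{groups} connected by links that belong to $F_{j'}$. Discard every group with more than $\Lambda$ entries. Every other group becomes a new piece $R$, whose stop is the least stop in the group.
\item \emph{Clean.} Delete all links with an end in a discarded group. If such a link has its other end in a new piece $R$, lower $\tau(R)$ to its weight. Delete the links inside new pieces. Between any two new pieces, keep only the lightest link.
\item \emph{Trim.} Simultaneously, each new piece $R$ with more than $K$ links \emph{rejects} all but its $K$ lightest, and lowers $\tau(R)$ to one more than the weight of the $K$th lightest. Delete all rejected links. If only one end of a link rejected it, lower the stop at the other end to its weight.
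\end{enumerate}

\begin{lemma}\label{lem:contract}
$\Contract(\Gamma,j',i)$ produces a view of level $j'$ with at most $K+1$ entries per piece. It takes $O(\log\Lambda)$ steps and creates no new entries.
\end{lemma}

\begin{proof}
The new pieces are connected in $F_{j'}$. Every link in $F_{j'}$ lies inside a group and is deleted.

To prove (V1), let $g$ leave a new piece $R$, with $w(g)<\tau(R)$. By (V1) for $\Gamma$, the other end of $g$ lies in an old piece outside $R$, joined to $R$ by a link no heavier than $g$. That piece was not discarded, since otherwise $\tau(R)\le w(g)$. So it lies in a new piece $R'$, and Clean keeps a link between $R$ and $R'$ that is no heavier than $g$. If either end had rejected this link, we would again have $\tau(R)\le w(g)$. So the link survives.

To prove (V2), suppose that $\tau(R)=w(f)$. The stops set by rejecting pieces are odd, so there are three cases. If the stop was inherited, (V2) persists, because stops only decrease and discarded vertices lie in no piece. If it was set in Clean, the other end of $f$ was discarded. If it was set because a piece $R'$ rejected $f$, then $\tau(R')<w(f)$.

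We turn to the implementation. The twins of each link in $F_{j'}$ exchange successors, as in the Euler tour technique~\cite{TV}. The pieces are disjoint subtrees of $F^*$, so these links form a forest on the pieces. Performed one at a time, each exchange would therefore join two different rings. The exchanges involve disjoint entries, so they can be performed at once, and they leave one ring per group. Lemma~\ref{lem:rank} ranks the rings that are not discarded. We call these the \emph{merged rings}. Each link entry then tells its twin the name of its merged ring, or that it was discarded.

The rest takes three sorts by Lemma~\ref{lem:sort}, on the merged rings. Sorting the links by the twin's ring and then by weight identifies the lightest link to each other piece. Both ends make the same choice. Sorting these links by weight determines the rejections, which are reported to the twins. A third sort finds the least of the possible stops. Each possible stop is held by an existing entry: an old stop, a deleted link, or, for the odd value in Trim, the first rejected link. The least becomes the stop entry, and all other entries that are not surviving links retire. One further sort arranges the survivors in a ring.
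\end{proof}

Contraction loses information. We now show that it keeps what a small tree needs. Let $T$ be a nonempty proper subset of the vertices, and let $e$ be the lightest edge leaving $T$. Call an edge \emph{inner} if it is lighter than $e$ and has an end in $T$. Both ends of an inner edge lie in $T$. The path in $F^*$ between them uses no heavier edge, so it stays in $T$ and consists of inner edges.

\begin{description}
\item[Faithful view:] A view of level $j$ is faithful to $T$ if
\begin{description}
\item[(P1)] $T$ is a union of pieces;
\item[(P2)] every inner edge of $F_j$ has both ends in one piece; and
\item[(P3)] every piece in $T$ has stop at least $w(e)$.
\end{description}
\end{description}
The trivial view is faithful to every $T$.

\begin{lemma}\label{lem:faithful}
Let $T$ be a proper subset of the vertices that is a union of trees of $F_{j'}$, with $0<|T|<2^i$. If $\Gamma$ is faithful to $T$, then so is $\Contract(\Gamma,j',i)$.
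\end{lemma}

\begin{proof}
Since $T$ is proper, neither $F_j$ nor $F_{j'}$ equals $F^*$. The size bounds in (\ref{eq:grow}) therefore apply to both.

\emph{(P1).} A group is connected in $F_{j'}$, so it lies inside $T$ or is disjoint from $T$. The path in $F^*$ between two pieces of a group uses a link, and no link is in $F_j$. Hence the pieces of a group lie in distinct trees of $F_j$. A group inside $T$ thus has fewer than $2^{i-j}$ pieces and at most $\Lambda$ entries, and it is not discarded.

\emph{(P2).} Let $g$ be an inner edge of $F_{j'}$ whose ends lie in different old pieces $Q$ and $Q'$. By (P3) and (V1) for $\Gamma$, some link between $Q$ and $Q'$ is no heavier than $g$. Any other edge between $Q$ and $Q'$ closes a cycle in $F^*$ through $g$, and so is heavier than $g$. Thus $g$ is itself a link, and Merge puts its ends in one piece.

\emph{(P3).} We first claim that, after Clean, no new piece $R\subseteq T$ has $K$ links lighter than $e$. Suppose that it does. These links are inner, and they lead to $K$ distinct new pieces in $T$. Take any two of the $K+1$ pieces involved. They are joined by a walk made of inner edges and of edges of $F^*$ that lie inside new pieces. Replacing each inner edge by its path in $F^*$ shows that the path in $F^*$ between the two pieces also uses only edges of these two kinds. If the two pieces lay in one tree of $F_{j'}$, this path would lie in $F_{j'}$. By (P2), each of its edges would then lie inside a new piece, which is impossible for a path between different pieces. So $T$ contains $K+1$ trees of $F_{j'}$, and $|T|\ge(K+1)2^{j'}>2^i$. This contradiction proves the claim.

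Now consider each value that can become the stop of a new piece $R\subseteq T$.
\begin{itemize}
\item An inherited stop is at least $w(e)$, by (P3) for $\Gamma$.
\item A link to a discarded group leaves $T$, so its weight is at least $w(e)$.
\item If $R$ rejects links, its $K$th lightest link has weight at least $w(e)$, by the claim.
\item Suppose that another piece $R'$ rejects a link $f$ to $R$. If $f$ were lighter than $e$, then $R'$ would lie in $T$ and have $K$ links lighter than $e$, contrary to the claim.\qedhere
\end{itemize}
\end{proof}

\subsection{Detailed description}

An epoch starts at a level $a$, when every vertex knows which of its edges are in $F_a$. It produces levels $a+1,\dots,b$, where
\[
h=\max\{1,\lfloor a/2\rfloor\},\qquad b=a+h.
\]
The first epoch has $a=0$, and the last is the first one with $2^b\ge M$. All vertices follow a common clock, and each operation is allotted its worst-case time.

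\paragraph{Setup.}
We apply $\Contract(\cdot,a,b)$ to a fresh trivial view, and call the result the \emph{base view}. Its pieces are whole trees of $F_a$, with at most $2^h+1$ entries each. A piece with no links and stop $\infty$ is all of $H$, by (V1), and does nothing further. Every other piece has at least $2^a$ vertices, so its merged ring has at least $2^a$ members.

Each member of the merged ring now simulates three \emph{slots}, and the slots are listed in ring order. Since $h(2^h+1)\le3\cdot2^a$, each entry of the piece can be given its own \emph{block} of $h$ consecutive slots. One sort on the merged ring introduces the $q$th entry to the first slot of the $q$th block: both submit records with key $q$.

We then make $h$ copies of the base view, the $t$th in the $t$th slots of the blocks. To make the first copy, each entry sends the name of its first slot to its twin and its ring neighbors. It then passes its data, together with the names it has received, to that slot. Each later copy is made from the previous one in the same way. This takes $O(h)$ steps.

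The $t$th copy belongs to thread $i=a+t$. Each thread $i$ completes the setup by applying $\Contract(\cdot,a,i)$ to its copy.

\paragraph{Threads.}
Let $c$ be a constant, fixed in Lemma~\ref{lem:time}. We measure time in steps from the end of the setup, and put $t_j=c(j-a)$. For thread $i$, define $r_0=i-a$ and $r_{p+1}=\lceil r_p/2\rceil$, stopping at the first term equal to $1$. For each $p\ge1$ in this sequence, thread $i$ begins
\[
\Contract(\cdot,\,i-r_p,\,i)\qquad\text{at time}\qquad t_{i-r_p}+r_p .
\]
Its last view has level $i-1$ and at most three entries per piece. The thread finds the candidate of each piece of this view. We define $F_i$ to be $F_{i-1}$ together with these candidates.

\paragraph{Notices.}
At time $t_i$, each slot of thread $i$ that holds a candidate issues a \emph{notice} labeled $i$. So does its twin, if it has one, even if the twin has retired. A notice moves along its block at one slot per step, toward the later threads. When a thread contracts to level $j'$, it regards a link as being in $F_{j'}$ if the slot of that link has seen a notice labeled at most $j'$. At time $t_b$, the last slot of each block that has seen or issued a notice reports its edge to the two ends of that edge. This ends the epoch.

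\section{Results}\label{sec:results}

\subsection{Upper Bounds}

\begin{lemma}\label{lem:time}
There is an absolute constant $c$ for which the following holds. Suppose that (\ref{eq:grow}) holds for all levels below $i$. Then thread $i$ begins each contraction with correct knowledge of the forest it needs, finishes it before the next one is due, and is ready to issue its notices at time $t_i$.
\end{lemma}

\begin{proof}
We use induction on $i$. Suppose that a link of thread $i$ belongs to $F_{j'}$, where $j'=i-r_p$. It is a link of the base view, so it is not in $F_a$. Hence it was a candidate in some thread $j$ with $a<j\le j'$. An edge that is a link of the base view is not also a stop of that view. So thread $j$ issued notices in both blocks of this link. They reach the slots of thread $i$ at time
\[
t_j+(i-j)\le t_{j'}+(i-j')=t_{i-r_p}+r_p ,
\]
provided that $c\ge1$. Conversely, a notice labeled at most $j'$ is issued only for an edge of $F_{j'}$. The knowledge of thread $i$ is therefore correct.

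The contraction to level $i-r_p$ has $\kappa=2^{r_{p-1}}+1$ and $\Lambda=\kappa\,2^{r_{p-1}}$, where $r_{p-1}\le2r_p$. By Lemma~\ref{lem:contract}, it takes at most $c_1r_p$ steps for an absolute constant $c_1$. We may assume that $c_1$ steps also suffice to find the candidates of the last view and to inform their twins. Put $c=3(c_1+1)$.

The contraction ends by time $t_{i-r_p}+(c_1+1)r_p$. If $r_p\ge2$, the next one begins no earlier than
\[
t_{i-r_{p+1}}=t_{i-r_p}+c\lfloor r_p/2\rfloor\ge t_{i-r_p}+c\,r_p/3=t_{i-r_p}+(c_1+1)r_p .
\]
If $r_p=1$, the notices are ready by time $t_{i-1}+2c_1+1\le t_i$. If $r_0=1$, there is no contraction after the setup, and they are ready by time $c_1\le t_i$.
\end{proof}

\begin{lemma}\label{lem:core}
The Look-Ahead Forest computes $F^*$ deterministically in $O(\log M)$ steps.
\end{lemma}

\begin{proof}
We prove (\ref{eq:grow}) by induction on the level. It is clear at level $0$. Suppose that it holds below level $i$. By Lemmas~\ref{lem:contract} and~\ref{lem:time}, thread $i$ ends with a view of level $i-1$. By Lemma~\ref{lem:cand}, $F_i\subseteq F^*$.

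Suppose that $F_{i-1}\ne F^*$. Let $T$ be a tree of $F_{i-1}$ with $|T|<2^i$, and let $e$ be the lightest edge leaving $T$. The last view of thread $i$ arises from the trivial view by contractions to levels at most $i-1$, with horizons at least $i$. By Lemma~\ref{lem:faithful}, it is faithful to $T$.

Let $Q\subseteq T$ be the piece that contains an end of $e$. An edge leaving $Q$ that is lighter than $e$ would be inner. The path in $F^*$ between its ends would consist of inner edges, all of which belong to $F_{i-1}$ because $T$ is a tree of $F_{i-1}$. By (P2), its ends would then lie in one piece, a contradiction. So $e$ is the lightest edge leaving $Q$. By (P3) and Lemma~\ref{lem:cand}, it is the candidate of $Q$. Thus every tree of $F_{i-1}$ with fewer than $2^i$ vertices is joined to another tree. Each tree of $F_{i-1}$ has at least $2^{i-1}$ vertices, so (\ref{eq:grow}) holds at level $i$. After the last epoch we have $2^b\ge M$, and hence $F_b=F^*$.

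Next we check the load. A vertex simulates at most four entries of the trivial view and at most twelve slots, and different threads use different slots. Notices with different labels pass a given slot at different times, since $c>1$. All notices reach the ends of their blocks by time $t_b$. An edge has at most two blocks, so each vertex receives at most six reports. Hence each vertex sends and receives $O(1)$ messages at a time.

Finally, the base view takes $O(b)$ steps, because its contraction has $\Lambda=4\cdot2^b$. The rest of the epoch takes $O(h)$ steps. Every epoch has $b\ge4a/3$, and the last has $b=O(\log M)$. The costs therefore sum to $O(\log M)$.
\end{proof}

It remains to choose $G_1$. The next lemma uses the algorithm of Baswana and Sen~\cite{BS}, with the random choices made in advance. We include a proof because we need it to preserve the MST and to bound the load of each individual node.

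\begin{lemma}\label{lem:sparse}
In $O(\log n)$ local rounds, the nodes can choose a subgraph $G_1$ and owners for its edges so that, with high probability, $G_1$ contains the MST of $G$ and each node owns $O(\log n)$ edges.
\end{lemma}

\begin{proof}
Let $L=\lceil C\log N\rceil$ for a large constant $C$. Each node $z$ independently draws $\ell(z)\in\{0,\dots,L\}$, with $\Pr[\ell(z)\ge t]=2^{-t}$ for $0\le t\le L$. At first every edge is \emph{live}, and every node is \emph{active} and is its own \emph{center}.

In iteration $t=1,\dots,L$, a center $z$ \emph{survives} if $\ell(z)\ge t$. Each active node tells its neighbors its center and the value of $\ell$ at that center. A node whose center survives does nothing more. Every other active node $v$ divides its live edges into classes according to the center of the other end, and scans the classes in the order of their lightest edges. For each class that it scans, it \emph{keeps} the lightest edge and kills all the edges of the class. It stops after the first class whose center survives, and adopts that center. If there is no such class, it has killed all its edges and becomes inactive. All decisions use the state at the start of the iteration, and an iteration takes $O(1)$ local rounds. The kept edges form $G_1$. Each is owned by a node that kept it, with ties broken by identifier.

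The following invariant holds: \emph{if $g$ is a live edge at $v$, then $v$ is joined to its center by kept edges lighter than $g$.} Indeed, suppose that $v$ adopts a center through a kept edge $f=vu$. Then $u$ is joined to that center by kept edges lighter than $f$, and the edges at $v$ that remain live are heavier than $f$.

Now suppose that $v$ kills an edge $g=vu'$ in a class whose lightest edge is $f=vu$, with $f\ne g$. Both $u$ and $u'$ are joined to their common center by edges lighter than $g$. Together with $f$, these connect the ends of $g$, so $g$ is not in the MST. Hence every MST edge that is killed is also kept. With probability at least $1-n2^{-L}$, no center survives iteration $L$, and then every edge has been killed.

The state at the start of iteration $t$ is determined by the values $\min\{\ell(z),t-1\}$. Given these, the current centers survive according to independent fair coins. In each iteration, a node $v$ keeps at most one edge for the class of its own center, and one edge for each other coin that it examines. It stops examining coins at the first success. So if $v$ keeps more than $5L$ edges in total, the first $4L$ of these coins include at most $L$ successes. By Hoeffding's inequality, this has probability at most $e^{-L/2}$. A union bound over the nodes completes the proof.
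\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
In a hybrid network, the MST of a connected graph $G$ on $n$ nodes can be computed in $O(\log n)$ rounds in each of the following settings.
\begin{enumerate}
\item \emph{General graphs:} with high probability, with global capacity $O(\log n)$.
\item \emph{Sparse graphs:} deterministically, with global capacity $O(\alpha)$, where $\alpha$ is a known bound on the arboricity of $G$.
\item \emph{No local mode:} deterministically, with global capacity $O(d)$ and no local messages, where $d$ is the maximum degree of $G$.
\end{enumerate}
Within the same bounds, the nodes can also be arranged in a binary tree of depth $\lfloor\log n\rfloor$.
\end{theorem}

\begin{proof}
Suppose that $G_1$ contains the MST of $G$ and that each node owns at most $k$ of its edges. By Lemmas~\ref{lem:rt} and~\ref{lem:core}, the owners learn which edges are in the MST in $O(\log M)=O(\log n)$ rounds, with global capacity $O(k)$. They inform the other ends in one local round.

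For part~1, Lemma~\ref{lem:sparse} gives $k=O(\log n)$.

For part~2, take $G_1=G$ and use the peeling procedure of Barenboim and Elkin~\cite{BE}. In each round, every node with at most $4\alpha$ remaining edges takes ownership of them and leaves, with ties broken by identifier. Every subgraph has average degree below $2\alpha$, so at least half of the remaining nodes leave in each round. This gives $k\le4\alpha$ in $O(\log n)$ local rounds.

For part~3, take $G_1=G$ and let the end with the smaller identifier own each edge, so that $k\le d$. A local round can be replaced by at most $d$ global messages to and from each node.

For the last statement, merge the rings of the trivial view along $F^*$, and rank the resulting ring with $\Lambda=4M$. For each node $v$, the root of $\RT(v)$ submits the identifier of $v$ to a sort, and the node simulating this root passes the result to $v$. The real nodes now form a ring. Rank it, and use Lemma~\ref{lem:sort} to join each position $p\ge2$ to position $\lfloor p/2\rfloor$.
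\end{proof}

\subsection{Lower Bounds}

The following is the standard doubling argument for overlay construction (see~\cite{AACWY,GHSW}), applied to the MST.

\begin{theorem}
Let $n\ge4$. Any algorithm that computes the MST of every weighted $n$-cycle with probability greater than $1/2$ needs at least $\log n-1$ rounds, whatever its global capacity.
\end{theorem}

\begin{proof}
By induction, after $t$ rounds a node knows only the identifiers of nodes within distance $2^t$ on the cycle. So messages in round $t+1$ travel distance at most $2^t$. It follows that the state of a node after $t$ rounds depends only on the inputs and random bits of nodes within distance $2^t-1$.

Fix a node $v$, an edge $e$ at $v$, and an edge $f$ both of whose ends are at distance at least $n/2-1$ from $v$. Make all other edges lighter than $e$ and $f$. Consider two inputs that differ only in the weight of $f$, which is lighter than $e$ in one and heavier in the other. The edge $e$ is in the MST for exactly one of them. If $2^t-1<n/2-1$, the output of $v$ has the same distribution on both inputs, so it is wrong on one of them with probability at least $1/2$.
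\end{proof}

The running time in all three parts of Theorem~\ref{thm:main} is thus optimal up to a constant factor.

\section{Conclusion}

The minimum spanning tree problem in hybrid networks has round complexity $\Theta(\log n)$. Reconstruction Trees turn a graph whose edges are evenly owned into a graph of degree three. On such a graph, the Look-Ahead Forest spends a constant number of steps per Bor\r{u}vka level, with constant load per vertex. Randomness is used only to thin out dense graphs.

Several questions remain. Can dense graphs be handled deterministically in $O(\log n)$ rounds? It would suffice to derandomize Lemma~\ref{lem:sparse} within that time. Is constant global capacity enough for all graphs, as it is for planar ones? Can the AKS network be avoided, so that the constants become practical?

\appendix
\section{Look-Ahead Forest Pseudocode}

\noindent\textsc{Main}$(G)$:
\begin{enumerate}
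\item Choose $G_1$ and the owners of its edges.
\item Replace each node $v$ by $\RT(v)$, forming $H$. Set $a\gets0$.
\item While $2^a<M$:
\begin{enumerate}
\item Set $h\gets\max\{1,\lfloor a/2\rfloor\}$ and $b\gets a+h$.
\item Set $\Gamma\gets\Contract(\text{trivial view},a,b)$.
\item Copy $\Gamma$ into the slots, giving $\Gamma_{a+1},\dots,\Gamma_b$.
\item For all $i\in\{a+1,\dots,b\}$ in parallel, set $\Gamma_i\gets\Contract(\Gamma_i,a,i)$.
\item Reset the clock, and run \textsc{Thread}$(i)$ for all these $i$ in parallel.
\item Report the new edges to their ends, and set $a\gets b$.
\end{enumerate}
\item Each owner tells the other end of each of its edges whether that edge is in the MST.
\end{enumerate}

\noindent\textsc{Thread}$(i)$:
\begin{enumerate}
\item Set $r\gets i-a$. Forward notices along the blocks throughout.
\item While $r>1$: set $r\gets\lceil r/2\rceil$, wait until time $t_{i-r}+r$, and set $\Gamma_i\gets\Contract(\Gamma_i,i-r,i)$.
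\item Find the candidates of $\Gamma_i$ and inform their twins. At time $t_i$, issue notices labeled $i$.
\end{enumerate}

\end{document}
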